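# Numerical Relativity with Particles: Optimal Convergence up to the Stellar Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Lagrangian particle-mesh scheme for the Einstein–Euler equations and prove that it converges in three dimensions, without symmetry and in the presence of stellar surfaces. The particles move in the numerical metric and in an enthalpy field that is found by a concave maximization on a mesh. The same functional supplies the energy-momentum tensor, so the scheme needs no regression, no surface detection and no atmosphere.

For a cold, causal equation of state and a solution of regularity $H^{q+1}$, $q>3/2$, the metric, its first derivatives, the density and the particle trajectories converge in mean square like $\Delta^q$, where $\Delta$ is the mesh scale. This takes $O(\Delta^{-3-\delta})$ unknowns, with $\delta>0$ as small as desired. For a star of polytropic index $m\ge1$, every order $q<m+3/2$ is attained, and no order above $m+3/2$ is possible on the mesh we use. Every individual particle converges as well, which excludes spurious winds. The analysis is continuous in time, uses harmonic coordinates and applies before shocks form. No simulations are reported.

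## 1 Introduction

Gravitational waves were first recorded in 2015, from a pair of black holes [1]. Two years later the neutron star merger GW170817 was seen in both gravitational waves and light [2]. Extracting nuclear physics from such events requires numerical solutions of Einstein's equations with matter. The light comes from a small amount of ejected material, so the outer layers of the stars matter far more than their share of the mass suggests.

These layers are also the hardest to compute. The density is not smooth at the surface, and the fluid equations degenerate there. Eulerian codes usually add an artificial atmosphere, and their measured order of convergence drops [3,4]. Surface tracking restores convergence in spherical symmetry [5,6], and filtered recovery procedures can replace the atmosphere [7].

Rosswog and Diener introduced a Lagrangian alternative, SPHINCS_BSSN [8,9], which couples Smoothed Particle Hydrodynamics (SPH) to a mesh for the spacetime. Its central step maps the energy-momentum tensor to the mesh by local regression. The polynomial order is selected adaptively and is reduced to zero at detected surfaces. In their tests the stellar surface remains very well behaved. Constraint damping and thermal physics have since been added [10], and a related code exists for cosmology [11]. The evidence for the accuracy of these codes consists of numerical tests.

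The convergence theorems that we know for particle methods cover simpler systems. Oelschläger [12] and Franz and Wendland [13] treat Newtonian SPH with quadratic pressure. Gwiazda, Skrzeczkowski and Woźnicki [14] recently reached adiabatic exponents $\Gamma\ge2$ for strictly positive density. Molchanov and Oliver [15] analyze a particle-mesh method for shallow water. Gallouët, Mérigot and Natale [16] obtain order $1/2$ in the particle spacing for a barotropic scheme based on optimal transport. In General Relativity, Rein and Rodewis [17] treat collisionless matter in spherical symmetry. We know of no published convergence proof for a particle method that describes a relativistic star in its own evolving spacetime.

Here we give such a proof, with the optimal order, for a new coupling of particles and mesh. Several ingredients are classical:

- Fluid elements move like particles whose mass is the enthalpy [18], and the pressure serves as a Lagrangian [19].
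- Evaluating the internal energy on a mesh is the idea of the Hamiltonian particle-mesh method [20]. Defining it through an optimization problem follows [16].
- The error is measured by a relative energy [21,12,16], and we use a commutator bound of Kato–Ponce type [22].

What we add is a discrete functional that is concave because of causality, and an exact identity for its relative energy in the *numerical* metric. This identity never divides by the density, which is why the estimate holds up to the surface.

Section 2 describes the scheme. Section 3 proves the error estimate and applies it to neutron stars, and Section 4 summarizes the results and their limits.

## 2 Methodology

We use $G=c=1$ and signature $(-,+,+,+)$, and measure energies in units of the baryon rest energy. Lapse, shift and spatial metric are $\alpha,\beta^i,\gamma_{ij}$. Space is a periodic box, scaled to side $2\pi$. The $L^2$ and $H^s$ norms are $\|\cdot\|$ and $\|\cdot\|_s$, and $\langle k\rangle=(1+|k|^2)^{1/2}$.

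The mesh is represented by the space $V_K$ of real trigonometric polynomials with wave numbers $|k|\le K$. Its scale is $\Delta=1/K$, and $\Pi$ is the orthogonal projection onto it. Spatial integrals are taken exactly.

### 2.1 Relativistic particle hydrodynamics

#### 2.1.1 A primer on the enthalpy formulation

Consider a barotropic fluid with baryon density $n$, pressure $P$, specific enthalpy $h$ and sound speed $c_s$. We regard $P$ as a function of

$$\psi=\tfrac12(h^2-1).$$

The first law, $dP=n\,dh$, gives

$$P'=\frac nh,\qquad \kappa:=\frac{P'}{P''}=\frac{h^2c_s^2}{1-c_s^2}.\tag{1}$$

Thus $P(\psi)$ is convex when sound is slower than light. Vacuum is described by $\psi\le0$, where we set $n=P=\kappa=0$. We assume:

**(E)** $P$ is $C^1$, $P''>0$ for $\psi>0$, and $P'$ and $\kappa$ are locally Lipschitz on $\mathbb R$.

A polytrope with index $m=1/(\Gamma-1)$ has $n\propto(h-1)^m$ and $c_s^2=(h-1)/(mh)$. It satisfies (E) for $1<\Gamma\le2$. So does any smooth causal equation of state that is such a polytrope at low density.

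For a coordinate velocity $v^i$ we define

$$\xi=\partial_t+v^i\partial_i,\quad A=-g(\xi,\xi),\quad \theta=\sqrt{\frac{1+2\psi}{A}},\quad \varpi=\theta\,g(\xi,\cdot),\quad b=\xi\ln\theta .\tag{2}$$

The vector $\theta\xi$ is $h$ times the four-velocity, so the energy-momentum tensor is

$$T=P'\theta^2\,\xi\otimes\xi+P\,g^{-1}.$$

Baryon conservation, $\operatorname{div}(P'\theta\xi)=0$, and the Euler equation in Lichnerowicz's form read

$$\xi\psi+(b+\operatorname{div}\xi)\,\kappa(\psi)=0,\qquad r:=\iota_\xi d\varpi=0,\tag{3}$$

where $\operatorname{div}$ is the spacetime divergence.

#### 2.1.2 Newtonian particles

The idea is easiest to see in the Newtonian limit, where $\psi$ is the ordinary enthalpy. The internal energy of a density $\rho$ is the maximum over $\psi$ of $\int[\rho\psi-P(\psi)]\,dx$. The first term still makes sense for point particles, but $\psi$ must then be prevented from forming spikes. We do this with a penalty.

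Fix $q>3/2$ and an integer $L>q+1$, and put

$$\omega(k)=(\Delta\langle k\rangle)^q+(\Delta\langle k\rangle)^L,\qquad \langle\psi,\chi\rangle_*=\int(\omega\psi)(\omega\chi)\,dx,\tag{4}$$

where $\omega$ acts as a Fourier multiplier. The discrete internal energy is the maximum of

$$\sum_a m_a\psi(x_a)-\int P(\psi)\,dx-\tfrac12\|\psi\|_*^2 .$$

If $P'$ were linear, the maximizer would be an SPH kernel sum with smoothing length of order $\Delta$. We seek it on a slightly finer mesh $V_{K_\psi}$, with

$$K_\psi=\max\{2K,\;K^{(L+q)/(L-5/2)}\}.\tag{5}$$

#### 2.1.3 General relativistic particles

Particle $a$ has a fixed baryon number $\nu_a>0$, a position $x_a$ and a canonical momentum per baryon $S_a$. Its energy per baryon is

$$E_a(\psi)=\Big[\alpha\sqrt{1+2\psi+\gamma^{ij}S_iS_j}-\beta^iS_i\Big]_a .$$

We define the fluid Hamiltonian by

$$H=\max_{\psi\in V_{K_\psi}}\Big\{\sum_a\nu_aE_a(\psi)-\int\sqrt{-g}\,P(\psi)\,dx-\tfrac12\|\psi\|_*^2\Big\},\tag{6}$$

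where $\psi$ ranges over the fields for which all radicands are non-negative.

*The maximizer exists and is unique for every particle configuration.* Indeed, the domain is closed and convex and contains $\psi=0$ in its interior. The functional is strongly concave and tends to $-\infty$ for large $\psi$.

No radicand vanishes at the maximizer. Otherwise, replacing $\psi$ by $(1-s)\psi$ would gain a multiple of $\sqrt s$ and lose only $O(s)$. Near the maximizer the gradient of the functional is therefore Lipschitz and strongly monotone. It follows that the maximizer depends locally Lipschitz-continuously on the particles and the metric.

From now on $\psi$ denotes this maximizer. Let $p_\mu=(-E_a,S_a)$ be the four-momentum of particle $a$, so that $g(p,p)=-(1+2\psi)$. Put

$$\lambda_a=p_a^0=\big(\partial E_a/\partial\psi\big)^{-1}>0 .$$

The stationarity condition is

$$\mathcal L(\chi):=\sum_a\frac{\nu_a}{\lambda_a}\chi(x_a)-\int\sqrt{-g}\,P'(\psi)\chi\,dx-\langle\psi,\chi\rangle_*=0\quad\text{for all }\chi\in V_{K_\psi}.\tag{7}$$

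It replaces both the density summation and the recovery of primitive variables in SPH. The numerical density is $n=hP'(\psi)\ge0$. Hamilton's equations are

$$\frac{dx_a^i}{dt}=v_a^i=\frac{p_a^i}{\lambda_a},\qquad \frac{d(p_\mu)_a}{dt}=\frac1{\lambda_a}\Big[\tfrac12(\partial_\mu g)(p,p)-\partial_\mu\psi\Big]_a .\tag{8}$$

Only the spatial components are evolved. The equation for $p_0$ follows from them.

### 2.2 Spacetime evolution

In harmonic coordinates Einstein's equations reduce to

$$\partial_t^2g=2\beta^i\partial_i\partial_tg+\alpha^2g^{ij}\partial_i\partial_jg+Q(g,\partial g)+f+\mathcal C(g)\mathcal T.\tag{9}$$

Here $Q$ is smooth, $\mathcal T=\sqrt{-g}\,T$, and

$$(\mathcal C(g)\mathcal T)_{\mu\nu}=\frac{16\pi\alpha^2}{\sqrt{-g}}\Big(\mathcal T_{\mu\nu}-\tfrac12g_{\mu\nu}\operatorname{tr}_g\mathcal T\Big).$$

The prescribed term $f\in C([0,T];L^2)$ vanishes for periodic spacetimes. For an isolated system it is supported far from the matter and plays the role of outer boundary data; see Sec. 3.8.

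Let $J$ be the Fourier multiplier $j(\Delta k)$, where $j$ is smooth and even, equals 1 for $|k|\le1/2$ and vanishes for $|k|\ge1$. The numerical metric has components in $V_K$ and obeys

$$\partial_t^2g=\Pi\big[2\beta^i\partial_i\partial_tg+\alpha^2g^{ij}\partial_i\partial_jg\big]+J\big[Q(g,\partial g)+f+\mathcal C(g)\mathcal T\big].\tag{10}$$

### 2.3 Particle-mesh interaction

#### 2.3.1 Mapping of the energy-momentum tensor

In the mesh-to-particle step, the polynomials $g$ and $\psi$ are evaluated at $x_a$. In the opposite step we use the metric derivative of (6),

$$\mathcal T=\sum_a\nu_a\frac{p_a\otimes p_a}{\lambda_a}\,\delta_{x_a}+\sqrt{-g}\,P(\psi)\,g^{-1}.\tag{11}$$

The filter $J$ in (10) spreads the point sources over the mesh. The rule is the same in the interior, at the surface and in vacuum.

Equations (7), (8), (10) and (11) form a finite system of ordinary differential equations with a locally Lipschitz right-hand side. It conserves baryon number. Differentiating (6), and using (7) with $\chi=\partial_i\psi$, gives the exact balances

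$$\frac{dH}{dt}=-\frac12\int\mathcal T^{\mu\nu}\partial_tg_{\mu\nu},\qquad \frac d{dt}\sum_a\nu_a(S_i)_a=\frac12\int\mathcal T^{\mu\nu}\partial_ig_{\mu\nu}.$$

#### 2.3.2 Placing the particles

Exact fields carry a bar, and $\Omega_t=\{\bar\psi(t,\cdot)>0\}$ is the region filled with matter. At $t=0$ we set

$$g=J\bar g,\qquad \partial_tg=J\partial_t\bar g,\qquad x_a\in\Omega_0,\qquad (S_i)_a=\bar\varpi_i(x_a).$$

We require the particles to integrate mesh functions accurately. For all $\chi\in V_{K_\psi}$,

$$\Big|\sum_a\frac{\nu_a}{\bar\theta(x_a)}\chi(x_a)-\int\sqrt{-\bar g}\,P'(\bar\psi)\chi\,dx\Big|\le C_0\Delta^q\|\chi\|_* .\tag{12}$$

Below, $\lesssim$ and $O(\cdot)$ hide constants that depend on the exact solution, the equation of state, $T,q,L,j$ and $C_0$. They do not depend on $\Delta$ or on the number of particles.

Suppose that $\Omega_0$ has a Lipschitz boundary and that $\bar n$ is comparable to $\operatorname{dist}(x,\partial\Omega_0)^m$. The case without vacuum is included as $m=0$. Put $\ell=\Delta^{1+q/L}$. *Then (12) can be achieved, with $C_0$ independent of $\Delta$, by particles with*

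$$\#\{a\}\lesssim\ell^{-3},\qquad \min_a\nu_a\gtrsim\ell^{3+m}.\tag{13}$$

To see this, take a maximal $\ell$-separated set among the points of $\Omega_0$ at depth at least $\ell$, and divide $\Omega_0$ into its Voronoi cells. Each cell lies in a ball of radius $O(\ell)$. It also contains a ball of radius $\ell/2$ on which the weight $\sqrt{-\bar g}P'(\bar\psi)$ is comparable to its maximum over the cell. Consequently the cell has weight $\gtrsim\ell^{3+m}$. Moreover, the maximum over the larger ball of a polynomial of degree below $L$ is bounded by a constant times its weighted root mean square over the cell.

Now cut each cell with a cubic lattice of spacing $\tau\ell$. Discard the pieces that carry less than a fraction $\tau^4$ of its weight; together they carry a fraction $O(\tau)$. Place one node in each remaining piece and give it the weight of that piece. This rule averages polynomials of degree below $2L$ with an error of $O(\tau)$ times their maximum.

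Its Gram matrix on polynomials of degree below $L$ is therefore $O(\tau)$-close to the exact one. Solving the Gram system gives a polynomial $\zeta=O(\tau)$ such that multiplying the weights by $1+\zeta(x_a)$ makes the rule exact for degree below $L$. Fix $\tau$ so that $|\zeta|\le1/2$, and let $\nu_a$ be $\bar\theta(x_a)$ times the corrected weight. This gives (13).

By the Bramble–Hilbert lemma, each cell contributes an error $\lesssim\ell^{L+3/2}$ times the $H^L$ norm of $\chi$ on its larger ball. These balls have bounded overlap. The total error is thus

$$\lesssim\ell^L\|\chi\|_L\le(\ell/\Delta)^L\|\chi\|_*=\Delta^q\|\chi\|_* ,$$

which is (12).

By (5) and (13), a sufficiently large $L$ reduces the total number of unknowns to $O(\Delta^{-3-\delta})$ for any given $\delta>0$.

## 3 Convergence and first applications

### 3.1 The error estimate

Let $\bar g,\bar\psi,\bar v$ be defined throughout the box for $0\le t\le T$. We assume:

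- **(S1)** They have bounded second spacetime derivatives and belong to $C([0,T];H^{q+1})\cap C^1([0,T];H^q)$.
- **(S2)** The slices are uniformly spacelike, $\partial_t$ and $\bar\xi$ are uniformly timelike, and $\inf(1+2\bar\psi)>0$.
- **(S3)** Equation (9) holds everywhere and (3) holds where $\bar\psi>0$. Where $\bar\psi\le0$, we have $|\bar\xi\bar\psi|\lesssim|\bar\psi|$.

Outside the matter, $\bar\psi$ and $\bar v$ are only auxiliary extensions. At a *physical vacuum* boundary, $\bar\psi$ has a simple zero on a surface that moves with the fluid. The last condition then holds for any extension obeying (S1) for which $-\bar\psi$ is at least a multiple of the distance to the star. The reason is that $\bar\xi\bar\psi$ is Lipschitz and vanishes on the surface.

Let $\bar x_a(t)$ be the exact trajectory starting at $x_a(0)$, and let $\bar v_a$ be its velocity. By (3) and (E), $|\bar\xi\bar\psi|\lesssim\bar\psi$ in the matter, so $\bar x_a(t)$ remains in $\Omega_t$. Write $d_a$ for the distance between $x_a$ and $\bar x_a$.

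**Theorem.** *Assume (E), (S1)–(S3) and initial data as in Sec. 2.3.2 that satisfy (12). For all sufficiently small $\Delta$ the scheme has a unique solution on $[0,T]$, and throughout this interval*

$$\|g-\bar g\|_1+\|\partial_t(g-\bar g)\|+\|n-\bar n\|+\Big(\sum_a\nu_ad_a^2\Big)^{1/2}\lesssim\Delta^q,\tag{14}$$

$$\sum_a\nu_a\min\big\{|v_a-\bar v_a|,\,|v_a-\bar v_a|^2\big\}\lesssim\Delta^{2q}.\tag{15}$$

The proof occupies Secs. 3.2–3.6.

### 3.2 Measuring the error

Put $\hat\psi=J\bar\psi$, $\hat v=J\bar v$, $\hat b=J\bar b$ and $\delta\psi=\psi-\hat\psi$. During the proof, the unbarred quantities $\xi,A,\theta,\varpi,b,r$ are formed as in (2) and (3) from the *filtered exact* fields $\hat\psi,\hat v$ and the *numerical* metric $g$. The divergence also refers to $g$.

For each particle write $p=\lambda(\xi+w)$, where $w=v_a-\hat v(x_a)$ is spatial, and let $|w|^2=g(w,w)$. Subtracting the mass-shell relations for $p$ and $\theta\xi$ gives

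$$2\,\delta\psi=\lambda^2\big(A-2g(\xi,w)-|w|^2\big)-\theta^2A .$$

Inserting this, we find the exact identity

$$D:=-g(\xi,p)-\theta A-\frac{\delta\psi}\lambda=\frac{A(\lambda-\theta)^2}{2\lambda}+\frac\lambda2|w|^2 .\tag{16}$$

Its counterpart on the mesh is

$$B:=P(\hat\psi)-P(\psi)+P'(\psi)\,\delta\psi=\int_{\hat\psi}^{\psi}(z-\hat\psi)P''(z)\,dz\ \ge0.\tag{17}$$

We measure the fluid error by

$$Y_f=\sum_a\nu_aD_a+\int\sqrt{-g}\,B\,dx+\tfrac12\|\delta\psi\|_*^2 .$$

Equation (7) with $\chi=\delta\psi$ turns this into

$$Y_f=\sum_a\nu_a\big[-g(\xi,p)-\theta A\big]_a+\int\sqrt{-g}\,\big[P(\hat\psi)-P(\psi)\big]dx-\tfrac12\|\psi\|_*^2+\tfrac12\|\hat\psi\|_*^2 .\tag{18}$$

The first form shows that $Y_f\ge0$, and the second is convenient for differentiation.

With $e=g-J\bar g$, we also define

$$Y_g=\frac12\int\big(|\partial_te|^2+\alpha^2g^{ij}\partial_ie\cdot\partial_je+|e|^2\big)dx,$$

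$$Y=Y_f+Y_g+\sum_a\nu_ad_a^2+\Delta^{2q}.$$

Dots denote the Euclidean product of components. Since $\partial_t$ is timelike for $\bar g$, the matrix $g^{ij}$ is positive definite for $g$ near $\bar g$.

Finally, let $\bar c=\mathcal C(\bar g)[\bar\theta^2\bar\xi\otimes\bar\xi]$. Both $\bar b$ and $\bar c$ are bounded in $H^q$. Let $\eta(t,x)$ be the sum of the moduli of the following fields:

- $g-\bar g$, $\hat\psi-\bar\psi$ and $\hat v-\bar v$, together with their first spacetime derivatives;
- $(1-J)\bar b$ and $(1-J)\bar c$.

We work on a time interval on which $g$ lies in a fixed small uniform neighbourhood of $\bar g$ and

$$Y\le M\Delta^{2q}.\tag{19}$$

The constant $M$ is chosen in Sec. 3.6. We take $\Delta$ small depending on $M$, so that in particular $Y\le\Delta^3$. All hidden constants below are independent of $M$.

### 3.3 Auxiliary estimates

*Uniform control of the reference.* Tile the box with $K^3$ equal cubes. The rescaled Sobolev embedding on each cube gives

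$$\sum_{\rm cubes}\Delta^3\sup_{\rm cube}|\phi|^2\lesssim\|\phi\|^2+\Delta^{2q}\|\phi\|_q^2 .\tag{20}$$

Each field in $\eta$ is a sum of two parts. One lies in $V_K$ and has norm $\lesssim\sqrt Y$. The other is $1-J$ applied to a function bounded in $H^q$. The right side of (20) is $\lesssim Y$ for both, so

$$\|\eta\|^2\lesssim Y,\qquad \|\eta\|_\infty^2\lesssim\Delta^{-3}Y\le M\Delta^{2q-3}.\tag{21}$$

Since $q>3/2$, $\eta$ is uniformly small. Hence $A$ and $\theta$ are bounded above and away from zero. Any smooth expression in $g,\hat\psi,\hat v$ and their first derivatives differs from its exact value by $O(\eta)$.

Filtering also gives

$$\|\hat\psi\|_*+\|\partial_t\hat\psi\|_*+\|\xi\hat\psi\|_*\lesssim\Delta^q,\qquad \|\psi\|_*\lesssim\sqrt Y,\tag{22}$$

because $\|\phi\|_*\lesssim\Delta^q\|\phi\|_q\lesssim\|\phi\|$ for $\phi\in V_{2K}$.

*Particles.* From the right side of (16) we read off

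$$\lambda+\lambda^{-1}\lesssim1+D,\qquad |\lambda-\theta||w|\lesssim D .$$

Combining these bounds with both sides of (16),

$$|\lambda-\theta|+|w|+\lambda|w|+\frac{|\delta\psi|}\lambda\lesssim\sqrt D+D .\tag{23}$$

These inequalities hold however far a particle has strayed.

*Equation of state.* Let $\Psi>0$ be a fixed upper bound for $\hat\psi$. We claim that $\psi\le\Psi+2$.

By (19) and (22), $\|\psi\|_q\lesssim\sqrt M$, so $\psi$ has a Hölder modulus that is independent of $\Delta$. If the claim failed, then $\psi\ge\Psi+1$ on a ball whose radius depends only on $M$. On that ball $B\ge\int_\Psi^{\Psi+1}(z-\Psi)P''dz>0$. This contradicts (19) for small $\Delta$.

Thus $P''$, $\kappa$ and the Lipschitz constant of $\kappa$ are bounded on the relevant range. Write $\delta P=P(\psi)-P(\hat\psi)$, and likewise $\delta P'$. Put $\hat\psi_-=\max(-\hat\psi,0)$ and

$$Z=\kappa(\hat\psi)\,\delta P'-P'(\psi)\,\delta\psi .$$

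Then

$$|\delta P|^2+|\delta P'|^2+\hat\psi_-|\delta P'|+|Z|\lesssim B.\tag{24}$$

The first two terms and the last are bounded by comparing (17) with the following identities, which use $P'=\kappa P''$:

$$(\delta P')^2=2\int_{\hat\psi}^\psi\big[P'(z)-P'(\hat\psi)\big]P''dz,\qquad \delta P=\int_{\hat\psi}^\psi\kappa P''dz,$$

$$Z=\int_{\hat\psi}^\psi\big[\kappa(\hat\psi)-\kappa(z)-(z-\hat\psi)\big]P''dz .$$

For the third term, note that if $\hat\psi<0$, then $z-\hat\psi\ge\hat\psi_-$ wherever $P''(z)\ne0$.

*Sampling at the particles.* For each cube, a normalized product of Fejér kernels gives a function $\chi\in V_K$ with $\chi\ge0$ everywhere, $\chi\ge1$ on the cube, $\|\chi\|_\infty\lesssim1$ and $\int\chi\lesssim\Delta^3$. By (7) and (22),

$$\sum_a\frac{\nu_a}{\lambda_a}\chi(x_a)\lesssim\Delta^3+\Delta^{3/2}\sqrt Y\lesssim\Delta^3 .$$

Since $1\lesssim\lambda^{-1}+D$ and $Y\le\Delta^3$, every cube carries a baryon number $\lesssim\Delta^3$. With (20) we conclude that

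$$\sum_a\frac{\nu_a}{\lambda_a}\lesssim1,\qquad\sum_a\nu_a\eta(x_a)^2\lesssim Y,\qquad \sum_a\nu_a|\phi(x_a)|^2\lesssim\|\phi\|^2\quad(\phi\in V_K).\tag{25}$$

*Commutators.* Let $\tilde\omega$ be either $\omega$ or $(\Delta\langle k\rangle)^q$. Let $\Lambda$ be a multiplier with $|\Lambda|+\langle k\rangle|\nabla_k\Lambda|\lesssim\tilde\omega$. Then

$$\|[\Lambda,\phi]\nabla u\|\lesssim\|\phi\|_{q+1}\|\tilde\omega u\|+\|\tilde\omega\nabla\phi\|\,\|u\|_q .\tag{26}$$

To prove this, consider the contribution of mode $l$ of $\phi$ and mode $k$ of $u$. It carries the factor $|\Lambda(k+l)-\Lambda(k)||k|$. This factor is $\lesssim|l|\tilde\omega(k)$ if $|l|\le|k|/2$, and $\lesssim|l|\tilde\omega(l)$ otherwise. Young's inequality gives (26), since the $H^q$ norm bounds the sum of the moduli of the Fourier coefficients.

The inequality $\omega(k+l)\lesssim\omega(k)+\omega(l)$ gives a product estimate in the same way. We need three consequences:

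$$|\langle u,\hat v\cdot\nabla u\rangle_*|\lesssim\|u\|_*^2,\qquad \|\hat b\,u\|_*\lesssim\|u\|_*,\tag{27}$$

$$\|[J,\phi]\nabla u\|\lesssim\Delta^q\|\phi\|_{q+1}\|u\|_q .\tag{28}$$

For the first, take $\Lambda=\omega$ and integrate the remaining term $\int(\omega u)\,\hat v\cdot\nabla(\omega u)$ by parts. Both parts of (27) use $\hat v,\hat b\in V_K$ and $\Delta^q\|u\|_q\le\|u\|_*$. For (28), take $\Lambda=1-J$.

### 3.4 Growth of the fluid error

We differentiate (18). This is legitimate for almost every $t$, since $\psi$ is locally Lipschitz in time. Let $\sigma$ be the Lie derivative of $g$ along $\xi$; it is bounded. Equation (8) gives

$$\frac d{dt}\big[-g(\xi,p)\big]=-\frac\lambda2\sigma(\xi+w,\xi+w)+\frac{\xi\psi}\lambda .$$

Cartan's formula for $\varpi$, and differentiation of $\theta^2A=1+2\hat\psi$ along $\xi$, give

$$d(\theta A)=r-\theta b\,g(\xi,\cdot)-\theta\,\sigma(\xi,\cdot),\qquad \sigma(\xi,\xi)=2bA-\frac{2\,\xi\hat\psi}{\theta^2}.$$

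The definition of $D$ can be rearranged as

$$\theta g(\xi,w)-(\lambda-\theta)A=-\frac{\delta\psi}\lambda-D-(\lambda-\theta)g(\xi,w).$$

The particle moves along $\xi+w$, and $r(\xi)=0$. Combining these relations, we obtain the central identity

$$\begin{aligned}\frac d{dt}\big[-g(\xi,p)-\theta A\big]={}&\frac{\xi\,\delta\psi-b\,\delta\psi}\lambda-r(w)+\frac{(\lambda-\theta)^2}{\theta^2\lambda}\,\xi\hat\psi\\&-b\big[D+(\lambda-\theta)g(\xi,w)\big]-(\lambda-\theta)\sigma(\xi,w)-\frac\lambda2\sigma(w,w).\end{aligned}\tag{29}$$

All terms after $r(w)$ are $O(D)$. The exact residual $\bar r$ is Lipschitz by (S1) and vanishes at $\bar x_a$, so $r(x_a)=O(\eta+d_a)$. Also $b=\hat b+O(\eta)$. By (23), the right side of (29) therefore equals

$$\frac{\chi(x_a)}{\lambda_a}+O\big(D_a+\eta(x_a)^2+d_a^2\big),\qquad \chi:=\xi\,\delta\psi-\hat b\,\delta\psi .$$

We sum over the particles and express $\sum_a\nu_a\chi(x_a)/\lambda_a$ through the functional $\mathcal L$ of (7). For the field term in (18) we use

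$$\frac d{dt}\int\sqrt{-g}\,P(\psi)\,dx=\int\sqrt{-g}\,\big[P'(\psi)\,\xi\psi+P(\psi)\operatorname{div}\xi\big]dx,$$

and the same formula for $\hat\psi$. All terms containing $\partial_t\psi$ outside $\mathcal L(\chi)$ cancel. With (25) we are left with

$$\frac{dY_f}{dt}=\int\sqrt{-g}\,I_1\,dx+I_2+\mathcal L(\chi)+O(Y),\tag{30}$$

where

$$I_1=-\xi\hat\psi\;\delta P'-\hat b\,P'(\psi)\,\delta\psi-\delta P\operatorname{div}\xi,$$

$$I_2=\langle\psi,\ \hat v\cdot\nabla\psi-\xi\hat\psi-\hat b\,\delta\psi\rangle_*+\langle\hat\psi,\partial_t\hat\psi\rangle_* .$$

*The term $I_1$.* Since $\delta P=P'(\psi)\delta\psi-B$, we can write

$$I_1=-\big[\xi\hat\psi+(\hat b+\operatorname{div}\xi)\kappa(\hat\psi)\big]\delta P'+(\hat b+\operatorname{div}\xi)Z+B\operatorname{div}\xi .$$

The square bracket is the residual of the continuity equation. By (S3) it is $O(\eta+\hat\psi_-)$, both inside and outside the star. Thus (24) gives $|I_1|\lesssim B+\eta^2$.

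*The term $I_2$.* Equations (22) and (27) give $|I_2|\lesssim Y$.

*The term $\mathcal L(\chi)$.* By (7), only the modes of $\chi$ above $K_\psi$ contribute, and these are orthogonal to $\psi$ in $\langle\cdot,\cdot\rangle_*$. They arise from $\hat v\cdot\nabla\delta\psi-\hat b\,\delta\psi$ and involve only modes of $\delta\psi$ above $K_\psi/2$. By Cauchy–Schwarz and (5), their sum is bounded pointwise by a multiple of

$$K_\psi^{5/2-L}\|\delta\psi\|_L\le K_\psi^{5/2-L}K^L\|\delta\psi\|_*\le\Delta^q\|\delta\psi\|_*\lesssim Y .$$

The first bound in (25) and the boundedness of $P'(\psi)$ give $|\mathcal L(\chi)|\lesssim Y$.

Finally, $|\dot d_a|\le|v_a-\bar v_a|\lesssim|w_a|+\eta(x_a)+d_a$, and $d_a$ is bounded. Using (23) and (25) once more, we have shown that

$$\frac d{dt}\Big(Y_f+\sum_a\nu_ad_a^2\Big)\lesssim Y .\tag{31}$$

### 3.5 Growth of the spacetime error

Apply $J$ to the exact equation (9) and subtract the result from (10). This gives

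$$\partial_t^2e=\Pi\big[2\beta^i\partial_i\partial_te+\alpha^2g^{ij}\partial_i\partial_je+F\big]+J\big[\mathcal C(g)\mathcal T-\mathcal C(\bar g)\bar{\mathcal T}\big].$$

The remainder $F$ has three parts:

- $J[Q(g,\partial g)-Q(\bar g,\partial\bar g)]$;
- differences of coefficients, which are $O(\eta)$, multiplied by second derivatives of $J\bar g$, which are bounded by (S1);
- commutators of $J$ with $\bar\beta^i$ and $\bar\alpha^2\bar g^{ij}$, which are $O(\Delta^q)$ in $L^2$ by (28).

Hence $\|F\|\lesssim\sqrt Y$. We multiply the equation by $\partial_te\in V_K$ and integrate by parts. As $\partial g$ is bounded, the result is

$$\frac{dY_g}{dt}=\int\phi\cdot\big[\mathcal C(g)\mathcal T-\mathcal C(\bar g)\bar{\mathcal T}\big]+O(Y),\qquad\phi=J\partial_te .\tag{32}$$

Here $\|\phi\|\lesssim\sqrt Y$ and $\|\phi\|_\infty\lesssim\Delta^{-3/2}\sqrt Y\le1$.

It remains to compare the point sources with the exact source without losing a derivative. We have $\lambda-\theta^2/\lambda=2(\lambda-\theta)-(\lambda-\theta)^2/\lambda$. Together with (23), this gives

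$$\mathcal C(g)\,\frac{p\otimes p}\lambda=\frac{J\bar c}\lambda+O\big(\sqrt D+D+\eta\big).$$

By (25), the remainder contributes $O(Y)$ to (32).

The leading term has the form that appears in (7), with the test function $\chi=\phi\cdot J\bar c$. This function lies in $V_{2K}\subset V_{K_\psi}$ and satisfies $\|\chi\|_*\lesssim\|\phi\|$. Therefore

$$\sum_a\frac{\nu_a}{\lambda_a}(\phi\cdot J\bar c)(x_a)=\int\sqrt{-g}\,P'(\psi)\,\phi\cdot J\bar c\;dx+O(Y).$$

The exact source is

$$\mathcal C(\bar g)\bar{\mathcal T}=\sqrt{-\bar g}\,P'(\bar\psi)\,\bar c+P(\bar\psi)\,\mathcal C(\bar g)\big[\sqrt{-\bar g}\,\bar g^{-1}\big].$$

By (24), $P(\psi)$ and $P'(\psi)$ differ from their exact values by $O(\sqrt B+\eta)$. The integral in (32) is thus $O(Y)$, and

$$\frac{dY_g}{dt}\lesssim Y .\tag{33}$$

### 3.6 Initial error and completion of the proof

At $t=0$ we have $Y_g=0$ and $d_a=0$. By (20), $\|\eta\|\lesssim\Delta^q$ and $\eta$ is uniformly small. Testing (12) with the Fejér functions shows that each cube carries a baryon number $\lesssim\Delta^3$. Hence $\sum_a\nu_a\eta(x_a)^2\lesssim\Delta^{2q}$.

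We bound $Y_f$ from above using (18), in which $-g(\xi,p)=E_a(\psi)-\hat v\cdot S_a$.

For each particle, choose the number $y_a$ at which $\partial E_a/\partial\psi=1/\bar\theta(x_a)$. Since $S_a$ has its exact value, $y_a=\hat\psi(x_a)+O(\eta)$. The concave function $E_a$ lies below its tangent at $y_a$, so

$$E_a(\psi)\le E_a(\hat\psi)+\frac{\delta\psi(x_a)}{\bar\theta(x_a)}+O(\eta^2).$$

Moreover $E_a(\hat\psi)-\hat v\cdot S_a-\theta A=O(\eta^2)$. This follows from (16) with $\hat\psi$ in place of $\psi$, for which $\lambda-\theta$ and $w$ are $O(\eta)$.

For the field term, define $y(x)$ by $\sqrt{-g}\,P'(y)=\sqrt{-\bar g}\,P'(\bar\psi)$ in $\Omega_0$, and by $y=\bar\psi$ elsewhere. Since $dy=\kappa\,d\ln P'$ and $\kappa$ is bounded, $y=\hat\psi+O(\eta)$. The convex function $P$ lies above its tangent at $y$, so

$$\sqrt{-g}\,\big[P(\hat\psi)-P(\psi)\big]\le-\sqrt{-\bar g}\,P'(\bar\psi)\,\delta\psi+O(\eta^2).$$

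The terms linear in $\delta\psi$ now form the quadrature error in (12). The penalty terms in (18) equal $-\tfrac12\|\delta\psi\|_*^2-\langle\hat\psi,\delta\psi\rangle_*$. We conclude that

$$Y_f(0)\le C\Delta^{2q}+C\Delta^q\|\delta\psi\|_*-\tfrac12\|\delta\psi\|_*^2\lesssim\Delta^{2q}.$$

Thus $Y(0)\le C_1\Delta^{2q}$, and (31) and (33) give $\dot Y\le C_2Y$. Both constants are independent of $M$. Choose $M=2C_1e^{C_2T}$. Gronwall's inequality improves (19) by a factor of two, and (21) keeps $g$ strictly inside its neighbourhood of $\bar g$.

At fixed resolution, the bound on $Y$ also bounds $g$, $\partial_tg$ and every $S_a$. The solution therefore continues up to $T$, with

$$Y(t)\lesssim\Delta^{2q}\qquad(0\le t\le T).\tag{34}$$

The density is a locally Lipschitz function of $P'$, because $dn/dP'=h+\kappa/h$. Estimate (14) now follows from (21), (24) and (34). Estimate (15) follows from (23), (25) and (34). ∎

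### 3.7 The stellar surface

Mean-square estimates leave room for a few light particles to escape. With the placement of Sec. 2.3.2 this cannot happen.

**Corollary.** *Suppose in addition that (13) holds and that*

$$\epsilon:=q-\tfrac12(3+m)(1+q/L)>0 .$$

*Then*

$$\max_{0\le t\le T}\ \max_a\ \big(d_a+|v_a-\bar v_a|\big)\lesssim\Delta^\epsilon .\tag{35}$$

*In particular, for small $\Delta$ all world lines are timelike, and no particle is farther than $O(\Delta^\epsilon)$ from the exact matter region.*

Indeed, (34) and (13) give $d_a^2+D_a\lesssim\Delta^{2q}/\nu_a\lesssim\Delta^{2\epsilon}$ for every $a$. By (21), $\|\eta\|_\infty\lesssim\Delta^{q-3/2}\le\Delta^\epsilon$, and (23) then bounds the velocity error. The world lines are timelike because $\bar\xi$ is uniformly timelike and $g\to\bar g$ uniformly. ∎

Rosswog and Diener observed in their stellar test that no particles detach from the surface [9]. For the present scheme, (35) guarantees this in the limit of high resolution.

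### 3.8 Neutron stars in equilibrium

We now verify the hypotheses for a Tolman–Oppenheimer–Volkoff (TOV) polytrope of finite radius and index $m\ge1$. Let $R$ be the areal radius, and let $R_*$ and $\alpha_*$ be the values of $R$ and the lapse at the surface. Bars are dropped on the metric in the next two paragraphs.

*Regularity.* Hydrostatic equilibrium gives $\bar\psi=\tfrac12(\alpha_*^2/\alpha^2-1)$. We use this formula outside the star too, with $\bar v=0$. The solution is smooth except at $R_*$, where $\bar\psi$ has a simple zero. Write $H^{s-}$ for membership in every $H^{s'}$ with $s'<s$.

The density is $(R_*-R)_+^m$, which is locally in $H^{(m+1/2)-}$, times a factor with one derivative fewer than $\bar\psi$. The TOV equations give the mass function one derivative more than the density, and the lapse two more. Starting from a Lipschitz density and iterating, we find $g_{RR}\in H^{(m+3/2)-}$ and $\alpha,\bar\psi\in H^{(m+5/2)-}$ near the surface.

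The harmonic radius $\varrho$ is the regular solution of the system [23, Sec. 8.1]

$$X=R^2\alpha\,g_{RR}^{-1/2}\,\frac{d\varrho}{dR},\qquad \frac{dX}{dR}=2\alpha\,g_{RR}^{1/2}\varrho .$$

So $X$ and $\varrho$ belong to $H^{(m+5/2)-}$. The same is true of $g_{\varrho\varrho}=R^4\alpha^2/X^2$, and hence of the whole metric in harmonic coordinates. Near the surface these are functions of one variable, so their second derivatives are bounded.

Far from the star we blend the metric smoothly into its constant limit, enclose the result in the box, and absorb the defect into $f$. Then (S1)–(S3) hold for every $T$ and every

$$\tfrac32<q<m+\tfrac32 .$$

A sufficiently slow Lorentz boost preserves the harmonic gauge and all three hypotheses. This gives examples with a moving surface.

*Optimality.* Suppose that metrics with components in $V_K$ approximated the static star in $H^1$ with an order above $m+3/2$, for all large $K$. Summing over dyadic shells of wave numbers would give $\bar g\in H^{s+1}$ for some $s>m+3/2$.

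By (9), the energy density would then belong to $H^{s-1}$ near the surface. As a function of radius, it would lie in a Hölder class of order greater than $m$. Since it vanishes outside the star, it would be $o((R_*-R)^m)$ inside, which is false. Hence *no method with a metric in $V_K$ can exceed order $m+3/2$*, whatever its treatment of the matter. This barrier does not apply to meshes fitted to the surface.

Letting $q$ approach $m+3/2$ and taking $L$ large gives the exponents in Table 1.

**Table 1.** Proven exponents for polytropic stars. Every smaller exponent is attained for suitable $q$ and $L$.

| $\Gamma$ | Order in (14), optimal for the metric | Order for every single particle, (35) |
|---|---|---|
| $2$ | $5/2$ | $1/2$ |
| $5/3$ | $3$ | $3/4$ |
| $4/3$ | $9/2$ | $3/2$ |

The first row covers the standard test star used in [9]. For smooth solutions without vacuum that satisfy (S2), $q$ is arbitrary and the scheme reaches any prescribed order.

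## 4 Summary and outlook

We have presented a Lagrangian scheme for numerical relativity in which one concave functional determines the density, the pressure force and the source of the Einstein equations. The coupled system converges without symmetry and without special treatment of the vacuum. For polytropic stars its order comes arbitrarily close to the best that the mesh permits, and every particle follows its exact trajectory in the limit. The number of unknowns exceeds that of the spacetime mesh by an arbitrarily small power.

The result has limits. It concerns a new scheme and does not prove convergence of the SPH, regression and BSSN combination used in SPHINCS_BSSN. Time integration and spatial integrals are treated as exact. Each evaluation of the right-hand side requires a global maximization, whose practical cost we have not assessed. The constants grow with $T$ and depend on $L$.

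The theorem also presupposes an exact solution with the stated regularity. We have verified this for static and boosted stars. Dynamical spherical stars with a physical vacuum boundary are constructed in [24], but we have not checked (S1) for them. Shocks, thermal effects and black hole formation lie outside the hypotheses.

The fluid estimate uses only the errors of the metric and its first derivatives. This makes a coupling to BSSN with the moving puncture gauge a natural next step, along with an implementation and the inclusion of dissipation.
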